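\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lop}{\mathsf{L}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\gr}{\mathit{gr}}
\newcommand{\og}{\mathit{og}}
\newcommand{\oga}{\mathit{oga}}
\newcommand{\naf}{\mathit{not}\ }
\newcommand{\HP}{\mathit{HP}}
\newcommand{\EB}{\mathit{EB}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\HPv}{\mathit{HP}^{\vee}}
\newcommand{\EBv}{\mathit{EB}^{\vee}}
\newcommand{\EHv}{\mathit{EH}^{\vee}}
\newcommand{\FoL}{\mathit{FoL}}
\newcommand{\Uni}{\mathit{Uni}}
\newcommand{\gHorn}{\mathit{gHorn}}
\newcommand{\Horn}{\mathit{Horn}}
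\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\sLP}{s\mathcal{LP}}
\newcommand{\gLP}{g\mathcal{LP}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{Comparing Autoepistemic Embeddings of Logic Programs\\
in Knowledge Base Combinations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ontologies and nonmonotonic rules can be combined by translating both into
first-order autoepistemic logic. De Bruijn, Eiter, Polleres, and Tompits
introduced six such translations for non-ground logic programs. Their main
theorem determines, for each of several classes of theories and programs,
exactly which translations have the same stable expansions. We give a short,
self-contained proof of both directions of this theorem. One grounding
argument reduces all positive cases to ground programs. For ground programs
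and generalized Horn theories, direct products show that all six translations
compute the same minimal models. Completeness follows from a few small
counterexamples and a two-case analysis. Faithfulness of the translations,
which the original proof requires as an input, becomes a corollary.
\end{abstract}

\section{Introduction}

Knowledge on the Semantic Web often comes in two parts: an ontology, which is
a first-order theory $\Phi$, and a rule base, which is a logic program $P$
under the stable model semantics. De Bruijn, Eiter, Polleres, and
Tompits~\cite{BEPT} give the pair a joint meaning by adding to $\Phi$ a
translation of $P$ into first-order autoepistemic logic (FO-AEL), whose
operator $\Lop$ expresses belief. Several translations are natural, and the
choice matters.

\begin{example}\label{ex:intro}
An ontology states $\mathit{paper}\lor\mathit{poster}$ about a submission,
and a program has the rules $\mathit{reviewed}\leftarrow\mathit{paper}$ and
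$\mathit{reviewed}\leftarrow\mathit{poster}$. If rules are read as
implications, we conclude $\mathit{reviewed}$. If a rule applies only when
its body is believed, we do not. If we require every true atom to be
believed, we get two belief states, one for each kind of submission.
\end{example}

When can one translation replace another? The main result
of~\cite{BEPT}, Theorem~6.2 there, answers this with a table of
correspondences that is both correct and complete. Its proof goes through a
reduction to standard names, earlier faithfulness theorems for propositional
programs, Skolemization, and separate arguments for individual entries of the
table. The last step of the completeness proof is left as a mechanical check.

We prove the same theorem directly from the definitions. The simplification
has three sources.
\begin{enumerate}
\item A single grounding argument, common to all six translations, derives
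every entry for non-ground programs from the entries for ground ones.
\item For generalized Horn theories, we compare each translation with one
minimality condition instead of comparing the translations pairwise. The only
property of $\Phi$ needed is closure of its models under direct products.
Skolemization and the propositional faithfulness theorems are not used.
\item The translations fall into three groups, which reduces completeness to
two cases. The hardest ten separations are obtained together, by testing one
set of atoms against three variants of a two-rule program.
\end{enumerate}

Sections~\ref{sec:prelim}--\ref{sec:emb} fix the definitions and prove two
lemmas. Section~\ref{sec:comb} states the theorem and derives it from four
propositions, whose proofs are in the appendix. Section~\ref{sec:appl} gives
consequences, Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:concl} concludes.

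\section{Preliminaries}\label{sec:prelim}

All definitions are those of~\cite{BEPT}, apart from some added notation and
the terms \emph{flat}, \emph{base}, and \emph{group}.

\subsection{First-Order Logic}

We work in first-order logic with equality. A \emph{name} is a ground term.
An individual of an interpretation $w$ is \emph{named} if it is the value
$t^w$ of some name $t$. A substitution $\beta$ is \emph{associated} with a
variable assignment $B$ if it is defined on exactly the variables with named
values and maps each of them to a name of its value. We write $\At$ for the
set of ground atoms, equalities included, and $\At(w)$ for the set of those
true in $w$. The intersection of no subsets of $\At$ is $\At$.

A theory $\Phi$ is a set of sentences, and its signature $\Sigma_\Phi$
consists of the symbols occurring in it. A \emph{generalized Horn} sentence
is a universal closure
$(\forall)\,b_1\land\dots\land b_n\supset\exists\vec y\,h$, where the $b_i$
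are atoms not containing $\vec y$, and $h$ is an atom or $\bot$. It is
\emph{Horn} if $\vec y$ is empty. The classes of arbitrary, universal,
generalized Horn, Horn, propositional, and empty theories are ordered by
\[
\{\emptyset\}\subseteq\Prop\subseteq\Uni\subseteq\FoL,\qquad
\{\emptyset\}\subseteq\Horn\subseteq\gHorn\subseteq\FoL,\qquad
\Horn\subseteq\Uni .
\]

\subsection{Logic Programs}

A \emph{program} $P$ is a set of rules
\begin{equation}\label{eq:rule}
h_1\mid\dots\mid h_l\leftarrow b_1,\dots,b_m,\naf c_1,\dots,\naf c_n
\qquad(l\ge1)
\end{equation}
built from atoms other than equalities. For such a rule $r$, let $H(r)$ be
the set of the $h_k$ and $B^+(r)$ the set of the $b_i$. The program is
\emph{normal} if $l=1$ in every rule, and \emph{safe} if all variables of
each rule $r$ occur in $B^+(r)$. The classes of ground, safe, and arbitrary
programs are $\gLP\subseteq\sLP\subseteq\LP$. The signature $\Sigma_P$
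contains the symbols of $P$, and it contains a constant whenever it has a
predicate of positive arity. The program $\gr(P)$, also over $\Sigma_P$,
consists of all ground instances of the rules over $\Sigma_P$.

For $M\subseteq\At$, the \emph{reduct} $P^M$ consists of the rules of
$\gr(P)$ that have no $c_j$ in $M$, with their negated atoms erased. A set
$A\subseteq\At$ is a \emph{model} of $P^M$ if $B^+(r)\subseteq A$ implies
$H(r)\cap A\ne\emptyset$ for all $r\in P^M$. A \emph{Herbrand set} is a set
of ground atoms over $\Sigma_P$ whose equalities are exactly the trivial
ones, $t=t$. A \emph{stable model} of $P$ is a set $M$ that is minimal among
the Herbrand sets that are models of $P^M$~\cite{GL88,GL91}.

\section{First-Order Autoepistemic Logic}\label{sec:ael}

Formulas of FO-AEL may contain the operator $\Lop$; those that do not are
\emph{objective}. Satisfaction $\models_\Gamma$ relative to a set $\Gamma$ of
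sentences is classical, with one more clause:
\[
(w,B)\models_\Gamma\Lop\phi\quad\text{iff}\quad
\phi\beta\in\Gamma\text{ for some $\beta$ associated with }B.
\]
In particular, $\Lop\phi$ is false if a free variable of $\phi$ has an
unnamed value. This is the \emph{any-name} semantics of Konolige~\cite{Kon},
for which the theorem is stated. His \emph{all-name} semantics has ``every''
in place of ``some''.

A set $T$ is a \emph{stable expansion} of a theory $\Delta$ if it consists of
exactly the sentences $\phi$ such that $w\models_T\Delta$ implies
$w\models_T\phi$ for all $w$. Let $T_{\og}$ be the set of objective ground
sentences in $T$, let $T_{\oga}=T\cap\At$, and let $T_\epsilon=T$. For
$\mathrm x\in\{\epsilon,\og,\oga\}$, we write $\Delta\equiv_{\mathrm x}\Delta'$
if the stable expansions of the two theories yield the same sets
$T_{\mathrm x}$. We abbreviate $\equiv_\epsilon$ to $\equiv$.

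Call $\Delta$ \emph{flat} if it applies $\Lop$ only to objective atoms. For
$M\subseteq\At$, let $\Mod(\Delta,M)$ be the class of all $w$ with
$w\models_M\Delta$. We call $M$ a \emph{base} of $\Delta$ if
\[
M=\bigcap\{\At(w)\mid w\in\Mod(\Delta,M)\}.
\]

\begin{lemma}\label{lem:base}
Let $\Delta$ and $\Delta'$ be flat.
\begin{enumerate}
\item The map $T\mapsto T_{\oga}$ is a bijection from the stable expansions
of $\Delta$ to its bases. The objective sentences in the expansion with base
$M$ are those true throughout $\Mod(\Delta,M)$.
\item Suppose that, whenever $M$ is a base of $\Delta$ or of $\Delta'$, the
classes $\Mod(\Delta,M)$ and $\Mod(\Delta',M)$ yield the same sets $\At(w)$.
Then $\Delta\equiv_{\og}\Delta'$. If the two classes are equal for all such
$M$, then $\Delta\equiv\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether $w\models_\Gamma\phi$ depends only on the members of $\Gamma$ in
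which $\Lop$ is nested less deeply than in $\phi$. By recursion on this
depth, every class $K$ of interpretations determines a unique set $T(K)$ of
sentences such that
\[
\phi\in T(K)\quad\text{iff}\quad w\models_{T(K)}\phi\text{ for all }w\in K.
\]
By flatness, the models of $\Delta$ relative to $T$ form the class
$\Mod(\Delta,T_{\oga})$. So $T$ is a stable expansion iff
$T=T(\Mod(\Delta,T_{\oga}))$. Restricted to ground atoms, this equation says
that $T_{\oga}$ is a base. Conversely, if $M$ is a base, then
$T=T(\Mod(\Delta,M))$ has $T_{\oga}=M$ and solves the equation. This
proves~(1).

In (2), a base $M$ of either theory is a base of both. The set $T(K)$ depends
only on $K$, and $T(K)_{\og}$ depends only on the sets $\At(w)$ with
$w\in K$.
\end{proof}

The expansion with base $M$ is \emph{consistent} if
$\Mod(\Delta,M)\neq\emptyset$. Otherwise it contains every sentence, and
$M=\At$.

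\section{Embeddings of Logic Programs}\label{sec:emb}

\begin{definition}
There are six embeddings $\tau_\chi$. They translate a rule of the
form~\eqref{eq:rule} into the universal closure of
\[
\begin{array}{ll}
\bigwedge_i b_i\land\bigwedge_j\lnot\Lop c_j\supset\bigvee_k h_k
 &\text{for }\chi=\HP,\ \HPv,\\[.6ex]
\bigwedge_i(b_i\land\Lop b_i)\land\bigwedge_j\lnot\Lop c_j\supset\bigvee_k h_k
 &\text{for }\chi=\EB,\ \EBv,\\[.6ex]
\bigwedge_i(b_i\land\Lop b_i)\land\bigwedge_j\lnot\Lop c_j\supset
 \bigvee_k(h_k\land\Lop h_k)
 &\text{for }\chi=\EH,\ \EHv.
\end{array}
\]
The theory $\tau_\chi(P)$ consists of the translated rules and the axioms
\[
\text{(UNA)}\qquad \lnot\Lop(t=t')\supset t\ne t'
\quad\text{for distinct names $t,t'$ over }\Sigma_P.
\]
For $\chi=\HPv$ and $\chi=\EBv$, it also contains
\[
\text{(PIA)}\qquad \alpha\supset\Lop\alpha
\quad\text{for all ground atoms $\alpha$ over }\Sigma_P.
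\]
The embeddings $\HP$, $\EB$, and $\EH$ apply to normal programs only. The
\emph{combination} $\iota_\chi(\Phi,P)$ is the flat theory
$\Phi\cup\tau_\chi(P)$ over $\Sigma_\Phi\cup\Sigma_P$.
\end{definition}

Let $P$ be ground, $M\subseteq\At$, and $A=\At(w)$. Relative to $M$, a
formula $\Lop\alpha$ with $\alpha\in\At$ just says that $\alpha\in M$. Hence
$w$ satisfies the translated rules iff all $r\in P^M$ meet the corresponding
condition below:
\begin{align}
B^+(r)\subseteq A&\ \Longrightarrow\ H(r)\cap A\ne\emptyset,\tag{HP}\\
B^+(r)\subseteq A\cap M&\ \Longrightarrow\ H(r)\cap A\ne\emptyset,\tag{EB}\\
B^+(r)\subseteq A\cap M&\ \Longrightarrow\ H(r)\cap A\cap M\ne\emptyset.\tag{EH}
\end{align}

\begin{lemma}\label{lem:ground}
Let $P$ be ground, $M\subseteq\At$, and $A=\At(w)$.
\begin{enumerate}
\item If $w\models_M\mathrm{PIA}$, in particular if $A\subseteq M$, then the
three conditions coincide. For every $\chi$, we then have
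$w\models_M\tau_\chi(P)$ iff $A$ is a model of $P^M$.
\item If $P$ is normal and $M$ is a model of $P^M$, then \textup{(HP)}
implies \textup{(EB)}, and \textup{(EB)} is equivalent to \textup{(EH)}.
\item If $P$ is normal and $M$ is a base of some $\iota_\chi(\Phi,P)$, then
$M$ is a model of $P^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) PIA says that $A$ and $A\cap M$ contain the same atoms over $\Sigma_P$,
and it implies UNA.

(2) Clearly (HP) and (EH) each imply (EB). If $B^+(r)\subseteq A\cap M$, then
the single head atom of $r$ lies in $M$, so (EB) implies (EH).

(3) Let $r\in P^M$ and $B^+(r)\subseteq M$. Every model of the combination
relative to $M$ satisfies all atoms of $M$. It therefore meets the premise of
each condition and satisfies the head atom of $r$. As $M$ is a base, that
atom lies in $M$.
\end{proof}

\section{Combinations with First-Order Theories}\label{sec:comb}

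\subsection{Relationships between Stable Expansions}

Table~\ref{tab:main} lists the correspondences found in~\cite{BEPT}. An entry
is \emph{available} for classes $(\X,\Y)$ if it stands in a cell $(\X',\Y')$
with $\X\subseteq\X'$ and $\Y\subseteq\Y'$, and both of its embeddings apply
to the programs considered. The \emph{trivial inferences} are reflexivity,
symmetry, transitivity, and the steps from $\equiv$ to $\equiv_{\og}$ and
from $\equiv_{\og}$ to $\equiv_{\oga}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|}
\hline
$\Phi\ \backslash\ P$ & $\LP$ & $\sLP$ & $\gLP$\\ \hline\hline
$\FoL$ & $\EH\equiv\EHv$ & & $\EB\equiv\EH$\\
 & & & $\HPv\equiv\EBv$\\ \hline
$\Uni$ & & & \\ \hline
$\gHorn$ & & & $\HP\equiv_{\oga}\EH$\\
 & & & $\HPv\equiv_{\oga}\EHv$\\ \hline
$\Horn$ & & & \\ \hline
$\Prop$ & $\HPv\equiv_{\og}\EBv$ & $\EB\equiv\EH$ & \\
 & $\EB\equiv_{\og}\EH$ & & \\ \hline
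$\{\emptyset\}$ & $\HP\equiv_{\oga}\EB$ & & \\
 & $\HP\equiv_{\oga}\EH$ & & \\
 & $\HPv\equiv_{\oga}\EHv$ & & \\ \hline
\end{tabular}
\caption{The correspondences of~\cite{BEPT}. An index $\chi$ stands for
$\iota_\chi(\Phi,P)$.}
\label{tab:main}
\end{table}

\begin{theorem}[{\cite[Theorem 6.2]{BEPT}}]\label{thm:main}
Let $\X$ and $\Y$ be classes of theories and of programs from
Table~\ref{tab:main}, and let $\mathrm x\in\{\epsilon,\og,\oga\}$. Let either
$P$ range over the normal programs in $\Y$ and $\chi,\gamma$ be any of the
six embeddings, or $P$ range over all of $\Y$ and
$\chi,\gamma\in\{\HPv,\EBv,\EHv\}$. Then
$\iota_\chi(\Phi,P)\equiv_{\mathrm x}\iota_\gamma(\Phi,P)$ holds for all
$\Phi\in\X$ and all such $P$ iff it follows by trivial inferences from the
entries available for $(\X,\Y)$.
\end{theorem}

\subsection{Derivation of the Results}

We begin with ground programs. The first proposition can be read off
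Lemma~\ref{lem:ground}.

\begin{proposition}\label{prop:ground}
For every $\Phi$ and every ground $P$, we have
$\iota_{\HPv}(\Phi,P)\equiv\iota_{\EBv}(\Phi,P)$. If $P$ is also normal, then
$\iota_{\EB}(\Phi,P)\equiv\iota_{\EH}(\Phi,P)$.
\end{proposition}

For generalized Horn theories, the bases can be described without mentioning
an embedding. Put
\[
S(M)=\{\At(w)\mid w\models\Phi\text{ and $\At(w)$ is a model of }P^M\}.
\]

\begin{proposition}\label{prop:horn}
Let $\Phi\in\gHorn$, let $P$ be ground, and let $\chi$ apply to $P$. A set
$M$ is the base of a consistent stable expansion of $\iota_\chi(\Phi,P)$ iff
$M$ is a minimal member of $S(M)$. There is an inconsistent stable expansion
iff $S(\At)=\emptyset$. Hence all combinations $\iota_\chi(\Phi,P)$ are
related by $\equiv_{\oga}$.
\end{proposition}

Next we reduce non-ground programs to ground ones. If $\Phi$ brings no new
names, the UNA axioms ensure that it does not matter which name of an
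individual is used inside $\Lop$.

\begin{proposition}\label{prop:grounding}
Suppose that all function symbols of $\Phi$, constants included, belong to
$\Sigma_P$.
\begin{enumerate}
\item If $\Phi$ is universal, then
$\iota_\chi(\Phi,P)\equiv_{\og}\iota_\chi(\Phi,\gr(P))$ for every $\chi$ that
applies to $P$.
\item If $P$ is safe and normal, then
$\iota_\chi(\Phi,P)\equiv\iota_\chi(\Phi,\gr(P))$ for $\chi\in\{\EB,\EH\}$.
\end{enumerate}
\end{proposition}

It remains to exclude further correspondences. On normal programs $\EH$ and
$\EHv$ are identical, and we count them as one embedding. We divide the five
resulting embeddings into three \emph{groups}:
\[
\{\HP\},\qquad\{\EB,\EH\},\qquad\{\HPv,\EBv\}.
\]

\begin{proposition}\label{prop:counter}
Each of the following failures occurs for some pair $(\Phi,P)$ in the
indicated class, with $P$ normal.
\begin{enumerate}
\item In $\{\emptyset\}\times\gLP$: $\chi\not\equiv_{\og}\gamma$, for any
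$\chi,\gamma$ in different groups.
\item In $\Prop\times\gLP$: $\chi\not\equiv_{\oga}\gamma$, for any
$\chi,\gamma$ in different groups.
\item In $\{\emptyset\}\times\sLP$: $\HPv\not\equiv\EBv$.
\item In $\{\emptyset\}\times\LP$: $\EB\not\equiv\EH$.
\item In $\Horn\times\sLP$: $\chi\not\equiv_{\oga}\gamma$, for any two of the
five embeddings.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\Leftarrow$) Trivial inferences are sound, so it suffices to verify the
entries. The entry $\EH\equiv\EHv$ holds by definition. The column $\gLP$ is
given by Propositions~\ref{prop:ground} and~\ref{prop:horn}. A propositional
theory is universal and has no function symbols. Thus, in the last two rows,
Proposition~\ref{prop:grounding} lets us replace $P$ by $\gr(P)$ on both
sides of each entry. The row $\Prop$ then follows from
Proposition~\ref{prop:ground}, and the row $\{\emptyset\}$ from
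Proposition~\ref{prop:horn}.

($\Rightarrow$) Suppose that $\chi\equiv_{\mathrm x}\gamma$ holds throughout
$(\X,\Y)$. We may assume that $\chi$ and $\gamma$ are different as members of
the list of five embeddings. Item numbers refer to
Proposition~\ref{prop:counter}. Its programs are normal, so it applies to
both ranges of $P$.

Every $\X$ is contained in $\Prop$ or contains $\Horn$. Item~(5) therefore
gives
\begin{equation}\label{eq:star}
\X\subseteq\Prop\quad\text{or}\quad\Y=\gLP.
\end{equation}
In both cases the table yields $\equiv_{\og}$ within each group.

\emph{Case 1: $\chi$ and $\gamma$ are in the same group.} The table yields
the correspondence unless $\mathrm x=\epsilon$ and $\Y\ne\gLP$. In that
situation $\X\subseteq\Prop$ by~\eqref{eq:star}. Item~(3) forces the group to
be $\{\EB,\EH\}$, and item~(4) forces $\Y=\sLP$. This is the entry in the
cell $(\Prop,\sLP)$.

\emph{Case 2: $\chi$ and $\gamma$ are in different groups.} Item~(1) forces
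$\mathrm x=\oga$. By item~(2), $\X$ does not contain $\Prop$, so it is
$\{\emptyset\}$, $\Horn$, or $\gHorn$. By~\eqref{eq:star}, one of the cells
$(\{\emptyset\},\LP)$ and $(\gHorn,\gLP)$ is therefore available. Each of
them contains $\HP\equiv_{\oga}\EH$ and $\HPv\equiv_{\oga}\EHv$, and these
entries link the three groups.

When $\chi,\gamma\in\{\HPv,\EBv,\EHv\}$, the derivations above need only the
entries that relate $\HPv$ to $\EBv$ or to $\EHv$. These are available for
disjunctive programs.
\end{proof}

\section{Application to Faithfulness and Grounding}\label{sec:appl}

The proofs of both lemmas and of
Propositions~\ref{prop:ground}--\ref{prop:grounding} apply unchanged to the
all-name semantics. In particular, we recover the faithfulness of the six
embeddings~\cite[Section~4]{BEPT}.

\begin{corollary}
Under either semantics, every stable expansion of $\tau_\chi(P)$ is
consistent, and $T\mapsto T_{\oga}$ is a bijection from these expansions to
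the stable models of $P$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:grounding}(1), we may assume that $P$ is ground.
Apply Proposition~\ref{prop:horn} with $\Phi=\emptyset$. The one-element
interpretation that makes all atoms true shows that $S(\At)\ne\emptyset$.
Every Herbrand set has the form $\At(w)$. Rules do not mention equality, so
deleting the nontrivial equalities from a member of $S(M)$ leaves a Herbrand
set in $S(M)$. Hence the minimal members of $S(M)$ are the minimal Herbrand
sets that are models of $P^M$. Lemma~\ref{lem:base}(1) gives the bijection.
\end{proof}

The derivation of the last two rows of Table~\ref{tab:main} also proves more
than those rows state. Suppose only that the function symbols of $\Phi$
belong to $\Sigma_P$. Then $\EB\equiv\EH$ holds for all safe normal $P$. The
two $\equiv_{\og}$ entries hold if $\Phi$ is universal, and the row
$\{\emptyset\}$ holds if $\Phi$ is Horn.

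\section{Related Work}\label{sec:related}

\subsection{Autoepistemic Embeddings}

Autoepistemic logic is due to Moore~\cite{Moore}. The propositional
forerunners of the embeddings come from Gelfond~\cite{Gel}, Gelfond and
Lifschitz~\cite{GL88}, Przymusinski~\cite{Prz}, Marek and
Truszczy\'nski~\cite{MT}, Lifschitz and Schwarz~\cite{LS}, and
Chen~\cite{Chen}. Lemma~\ref{lem:base}(1) is a form of Konolige's description
of expansions by their objective parts~\cite{Kon}, as adapted
in~\cite[Proposition~3.4]{BEPT}. The recursion on modal depth that proves it
is standard.

\subsection{Combinations of Rules and Ontologies}

The proof in~\cite{BEPT} is the only earlier proof of Theorem~\ref{thm:main}
that we know of, and we keep several of its ideas. The argument for
Proposition~\ref{prop:ground} is essentially the one given there. So is the
device of discarding unnamed individuals. Our counterexamples (1)--(4) are
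taken or shortened from that paper, and (5) uses its observation that an
undecided equality acts as a disjunction.

For Horn theories, de Bruijn et al.\ intersect named models, which amounts to
taking the named part of a direct product. They then need Skolemization to
reach generalized Horn theories. The full product avoids this step, by the
classical preservation argument of Horn~\cite{Horn}. The condition in
Proposition~\ref{prop:horn} is close to the answer set semantics of
Lukasiewicz~\cite{Luk}, which also minimizes over sets of ground atoms
compatible with an ontology.

\section{Conclusion}\label{sec:concl}

The correspondences between the six embeddings follow from three conditions
on ground rules, closure under direct products, and one grounding argument.
Their completeness needs only five small examples. Only the last example
depends on the any-name semantics. Table~\ref{tab:main} is thus also correct
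for the all-name semantics, but we make no claim that it is complete there.

\appendix
\section{Appendix: Proofs of Section~\ref{sec:comb}}

\begin{proof}[Proof of Proposition~\ref{prop:ground}]
The combinations for $\HPv$ and $\EBv$ both contain PIA. By
Lemma~\ref{lem:ground}(1), they have the same models relative to every $M$.
By Lemma~\ref{lem:ground}(3) and~(2), the combinations for $\EB$ and $\EH$
have the same models relative to any base of either. Now apply
Lemma~\ref{lem:base}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:horn}]
Fix $M$ and put
\[
\mathcal A=\{\At(w)\mid w\models\Phi\},\qquad
\mathcal K=\{\At(w)\mid w\models_M\iota_\chi(\Phi,P)\}\subseteq\mathcal A.
\]
We use three facts.

(a) \emph{$\mathcal A$ is closed under intersections of nonempty families.}
Let $w$ be the direct product of a nonempty family of models $w_i$ of $\Phi$.
An atom holds in $w$ under an assignment iff it holds in every coordinate, so
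$\At(w)=\bigcap_i\At(w_i)$. If the body of a sentence of $\Phi$ holds in $w$
under some assignment, then it holds in every $w_i$. The head is then not
$\bot$, and witnesses for $\vec y$ in the $w_i$ combine to witnesses in $w$.
Hence $w\models\Phi$.

(b) \emph{A subset of $M$ lies in $\mathcal K$ iff it lies in $S(M)$.} This
is Lemma~\ref{lem:ground}(1).

(c) \emph{If $M$ is a base or $M\in S(M)$, then $A\cap M$ is a model of $P^M$
for every $A\in\mathcal K$.} The conclusion is condition (EH), so it is
immediate for $\EH$ and $\EHv$. For $\HPv$ and $\EBv$ it follows from
Lemma~\ref{lem:ground}(1). For $\HP$ and $\EB$ the program is normal, and $M$
is a model of $P^M$ by Lemma~\ref{lem:ground}(3) or by assumption. So
Lemma~\ref{lem:ground}(2) applies.

Suppose that $\mathcal K\ne\emptyset$ and $M=\bigcap\mathcal K$. Then
$M\in\mathcal A$ by~(a). Applying (c) to any $A\in\mathcal K$ shows that
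$M=A\cap M$ is a model of $P^M$, so $M\in S(M)$. A subset of $M$ in $S(M)$
lies in $\mathcal K$ by~(b), and hence contains $M$. Thus $M$ is minimal.

Conversely, let $M$ be a minimal member of $S(M)$. Then $M\in\mathcal K$
by~(b). For $A\in\mathcal K$, we have $A\cap M\in S(M)$ by (a) and~(c), so
$M\subseteq A$ by minimality. Thus $M=\bigcap\mathcal K$.

Finally, an inconsistent expansion exists iff $\mathcal K=\emptyset$ for
$M=\At$. For this $M$, fact~(b) gives $\mathcal K=S(\At)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grounding}]
We may assume that $P$ is not ground, so that there is a name. Write
$\Delta=\iota_\chi(\Phi,P)$ and $\Delta'=\iota_\chi(\Phi,\gr(P))$, and let $M$
be a base of either. Being an intersection of sets $\At(w)$, the set $M$
contains all trivial equalities. For the same reason, it is closed under
replacing $t$ by $t'$ whenever $(t=t')\in M$.

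Let $w\models_M\mathrm{UNA}$. All names are over $\Sigma_P$, so $t^w=t'^w$
implies $(t=t')\in M$. Let $r\in P$, and let $B$ give named values to the
variables of $r$. For an atom $\alpha$ of $r$, it follows that whether
$\alpha\beta\in M$ is independent of the choice of $\beta$ associated with
$B$. So, for any such $\beta$, the formulas $\alpha$ and $\Lop\alpha$ have
the same truth values under $B$ as $\alpha\beta$ and $\Lop(\alpha\beta)$.
Every ground instance of $r$ arises as such an $r\beta$. Therefore:
\begin{quote}
$(*)$\quad If $w\models_M\mathrm{UNA}$, then $w$ satisfies the translated
rules of $\gr(P)$ iff it satisfies those of $P$ with their variables
restricted to named individuals.
\end{quote}
In particular, $\Mod(\Delta,M)\subseteq\Mod(\Delta',M)$. For the converse
direction, let $w\in\Mod(\Delta',M)$.

(1) The named individuals of $w$ form a substructure $w^\circ$ with
$\At(w^\circ)=\At(w)$. It satisfies $\Phi$, which is universal, and the other
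sentences of $\Delta'$, which are ground. All its individuals are named, so
$(*)$ gives $w^\circ\in\Mod(\Delta,M)$.

(2) If a variable of a safe rule has an unnamed value, then some $\Lop b_i$
in the antecedent is false and the translated rule holds. So $(*)$ gives
$w\in\Mod(\Delta,M)$.

In both cases Lemma~\ref{lem:base}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
We use Lemma~\ref{lem:base}(1) throughout.

(1) Let $P=\{q\leftarrow p\}$. Making $p$ and $q$ false gives a model for
every embedding and every $M$, so $\emptyset$ is the only base. Relative to
$\emptyset$, the embeddings in the three groups are equivalent to
$p\supset q$, to $\top$, and to $\lnot p\land\lnot q$, respectively.

(2) As in Example~\ref{ex:intro}, let $\Phi=\{p\lor q\}$ and
$P=\{s\leftarrow p;\ s\leftarrow q\}$. Let $M$ be $\emptyset$ or $\{s\}$. The
set of atoms true in all models relative to $M$ is $\{s\}$ for $\HP$, and
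$\emptyset$ for $\EB$ and $\EH$. For $\HPv$ and $\EBv$ it is $\At$, since PIA
contradicts $\Phi$. So $\{s\}$ is a base for the first group only, and
$\emptyset$ for the second group only.

(3) Let $P=\{p(a);\ q(x)\leftarrow p(x)\}$ and $M=\{p(a),q(a),a=a\}$. Take two
individuals, with $p$ true of both and $q$ true only of the one named $a$.
This is a model of $\tau_{\EBv}(P)$ relative to $M$, and its set of ground
atoms is $M$. All such models satisfy $M$, so $M$ is a base. Its expansion
omits $\forall x\,(p(x)\supset q(x))$, which is an axiom of $\tau_{\HPv}(P)$.

(4) Let $P=\{p(a);\ p(x)\}$. Two individuals satisfying $p$ show in the same
way that $\{p(a),a=a\}$ is a base of $\tau_{\EB}(P)$ whose expansion omits
$\forall x\,(x=a)$. This sentence is in every expansion of $\tau_{\EH}(P)$,
because $\forall x\,\Lop p(x)$ forces all individuals to be named.

(5) Let $\Phi=\{p(a),q(b)\}$, and let $\rho$ be the rule
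$u(x)\leftarrow q(x),\naf p(x)$. Consider the three programs below, where
$a,b,c$ are constants. Each program has a single name, so there are no UNA
axioms. In each case, let $M$ consist of $p(a)$, $q(b)$, the program's
$d$-fact, and the trivial equalities. We claim that $M$ is a base exactly at
the entries marked~$+$:
\[
\begin{array}{l|ccccc}
 &\HP&\EB&\EH&\HPv&\EBv\\ \hline
P_1=\{d(c);\ \rho\}&+&+&-&+&+\\
P_2=\{d(c);\ \rho;\ p(x)\leftarrow u(x)\}&-&+&-&-&+\\
P_3=\{d(a);\ \rho\}&+&+&-&-&-
\end{array}
\]
The five columns are distinct, so the claim proves~(5). Every model satisfies
$M$. Hence $M$ is a base iff no further ground atom holds in all models
relative to $M$. Note that $\Lop p(x)$ holds only at the value of $a$, that
$\Lop q(x)$ holds only at the value of $b$, and that $\Lop u(x)$ never holds.

\emph{The entries $+$.} Let $w$ be the Herbrand interpretation with
$\At(w)=M\cup\{u(b)\}$. Obtain $w'$ from $w$ by making $u$ empty and merging
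$a$ with $b$. Then $\At(w)\cap\At(w')=M$, so it suffices that both are
models. In both, $q$ holds only at the value of $b$. There $u(x)$ is true in
$w$, and $\Lop p(x)$ is true in $w'$. So both satisfy the $\HP$ and $\EB$
translations of $\rho$. The $\EB$ translation of $p(x)\leftarrow u(x)$ holds
vacuously. For $P_1$ and $P_2$, the only true ground atoms over the program's
signature are $d(c)$ and $c=c$, so PIA holds as well.

\emph{The entries $-$.} In a model with $a\ne b$, the antecedent of every
translation of $\rho$ is true at the value of $b$. Hence every model
satisfies $a=b\lor u(b)$.
\begin{itemize}
\item For $\EH$, the consequent contains the false formula $\Lop u(x)$. So
every model satisfies $a=b$.
\item For $P_2$ under $\HP$ or $\HPv$, each of $a=b$ and $u(b)$ implies
$p(b)$. So every model satisfies $p(b)$.
\item For $P_3$ under $\HPv$ or $\EBv$, PIA gives $\lnot q(a)$ and hence
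$a\ne b$. So every model satisfies $u(b)$.
\end{itemize}
None of these three atoms lies in $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEPT} J.~de Bruijn, T.~Eiter, A.~Polleres, and H.~Tompits. Embedding
non-ground logic programs into autoepistemic logic for knowledge base
combination. \emph{ACM Transactions on Computational Logic} 12(3), 2011.
Numbering refers to arXiv:0811.0359.

\bibitem{Chen} J.~Chen. Minimal knowledge + negation as failure = only
knowing (sometimes). In \emph{Proc.\ LPNMR}, 1993.

\bibitem{Gel} M.~Gelfond. On stratified autoepistemic theories. In
\emph{Proc.\ AAAI}, 1987.

\bibitem{GL88} M.~Gelfond and V.~Lifschitz. The stable model semantics for
logic programming. In \emph{Proc.\ ICLP/SLP}, 1988.

\bibitem{GL91} M.~Gelfond and V.~Lifschitz. Classical negation in logic
programs and disjunctive databases. \emph{New Generation Computing}
9:365--385, 1991.

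\bibitem{Horn} A.~Horn. On sentences which are true of direct unions of
algebras. \emph{Journal of Symbolic Logic} 16(1):14--21, 1951.

\bibitem{Kon} K.~Konolige. Quantification in autoepistemic logic.
\emph{Fundamenta Informaticae} 15(3--4):275--300, 1991.

\bibitem{LS} V.~Lifschitz and G.~Schwarz. Extended logic programs as
autoepistemic theories. In \emph{Proc.\ LPNMR}, 1993.

\bibitem{Luk} T.~Lukasiewicz. A novel combination of answer set programming
with description logics for the Semantic Web. \emph{IEEE Transactions on
Knowledge and Data Engineering} 22(11):1577--1592, 2010.

\bibitem{MT} V.~W. Marek and M.~Truszczy\'nski. Reflexive autoepistemic logic
and logic programming. In \emph{Proc.\ LPNMR}, 1993.

\bibitem{Moore} R.~C. Moore. Semantical considerations on nonmonotonic logic.
\emph{Artificial Intelligence} 25(1):75--94, 1985.

\bibitem{Prz} T.~C. Przymusinski. Stable semantics for disjunctive programs.
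\emph{New Generation Computing} 9:401--424, 1991.

\end{thebibliography}
\end{document}
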